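\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathbf i}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\bf Sharp decay thresholds for KAM tori whose normal frequencies have finite limit-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Yuan's KAM theorem treats normal frequencies that approach a finite limit at a power rate, under perturbations that are smoothing at the same rate. We replace the power by an arbitrary sequence $\rho_j\downarrow0$ and find two thresholds. Under a monotonicity condition on the frequencies, $N$-dimensional tori persist if $\rho_n=O((\log n)^{-\alpha})$ with $\alpha>N-1$. Under non-resonance alone, they persist and are reducible and linearly stable if $\min_l(\rho_l+l\rho_n)$ obeys the same bound. For $N\ge2$ both statements fail at $\alpha=N-1$, for almost every frequency vector.

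\tableofcontents

\section{Statement of the main results}

We study the persistence of the torus $\mathbb T^N\times\{y=0\}\times\{z=0\}$ for the Hamiltonian
\begin{equation}\label{H}
H=(\xi,y)+\sum_{j\ge1}\lambda_j(\xi)z_j\bar z_j+R(x,y,z,\bar z;\xi),\qquad \xi\in\m O_0\subset\mathbb R^N .
\end{equation}
In the theory of Kuksin \cite{K}, Wayne \cite{Wa}, P\"oschel \cite{P} and Eliasson--Kuksin \cite{EK}, the normal frequencies $\lambda_j$ tend to infinity. The same is true in the multiscale approach of Craig--Wayne \cite{CW}, Bourgain \cite{Bo} and Berti--Bolle \cite{BB,BB2}.

Yuan \cite{Y} proved a KAM theorem for frequencies with a finite limit $\varpi$. He assumed that $|\lambda_j-\varpi|\approx|j|^{-\kappa}$ with $\kappa>0$, and that the majorant of the perturbing vector field gains $\kappa$ derivatives. Shi--Yan \cite{SY} gave a further application, but we know of no weakening of the hypotheses. Logarithmic decay has been treated in a different problem, the linear reducibility of the quantum harmonic oscillator; see Liang--Wang \cite{LW}. Here we determine how slow the decay in Yuan's theorem can be.

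We first fix the notation. Let $1\ge\rho_1\ge\rho_2\ge\cdots$ be positive and tend to zero. Let $a_j$ be a nondecreasing weight with $1\le a_j\le Cj^p$ for some $p\ge0$. Write $z_j=(w_j^1+\mi w_j^2)/\sqrt2$ and $w=(w_j)_{j\ge1}$ with $w_j\in\mathbb C^2$. The Hilbert spaces $h$ and $h_\rho$ have norms
\[
\|w\|_h^2=\sum a_j^2|w_j|^2,\qquad \|w\|_{h_\rho}^2=\sum a_j^2\rho_j^{-2}|w_j|^2 .
\]
The pairing $\la w,w'\ra$ is bilinear, and symmetry of operators refers to it. Put $\Lambda=\operatorname{diag}(\lambda_j)$ and $\rho=\operatorname{diag}(\rho_j)$, and let $J$ act on each $\mathbb C^2$ as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Hamiltonian vector field of $f$ is $X_f=(\partial_yf,-\partial_xf,J\nabla_wf)$, and $\{f,F\}=df(X_F)$. For fixed $s_0,r_0>0$ let
\[
D_t=\{|\Im x|_\infty<ts_0,\ |y|<tr_0^2,\ \|w\|_h<tr_0\},\qquad 1/2\le t\le1 .
\]
For a function of $\xi\in\m O$ with values in a Banach space, a superscript $\m O$ on the norm means the supremum plus the Lipschitz constant. We write $\|f\|_t^{\m O}$ for this norm of $X_f$, regarded as a bounded analytic map $D_t\to\mathbb C^{2N}\times h_\rho$. Hamiltonians are taken modulo constants. For $k\in\mathbb Z^N$ we set $|k|=\sum|k_i|$.

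\medskip
\noindent{\bf Assumption A} (Parameters). {\it The set $\m O_0$ is compact.} The tangential frequency itself is the parameter in \eqref{H}; any bi-Lipschitz frequency map reduces to this case.

\medskip
\noindent{\bf Assumption B} (Finitely many limit-points). {\it There are a finite set $\m E\subset[0,\infty)$, points $\varpi_j\in\m E$ and constants $c_1,c_2>0$ such that}
\[
|\lambda_j-\varpi_j|^{\m O_0}\le c_2\rho_j,\qquad \lambda_j(\xi)\ge c_1\rho_j .
\]

\noindent{\bf Assumption C} (Regularity and reality). {\it $R$ is real analytic on $D_1$, and $\e:=\|R\|_1^{\m O_0}<\infty$.}

\medskip
Each of the first two theorems uses one of the following assumptions. Put $\m E^\pm=\m E\cup(-\m E)\cup\{0\}$ and $\Sigma^0(\xi)=\m E^\pm\cup\{\pm\lambda_j(\xi):j\ge1\}$. The set $\Sigma^0(\xi)$ is compact and countable.

\medskip
\noindent{\bf Assumption D} (Radial monotonicity). {\it The $\lambda_j$ are $C^1$ on a fixed neighborhood of $\m O_0$, where $|\partial_\xi\lambda_j|\le c_2\rho_j$ and $\lambda_j-(\xi,\partial_\xi\lambda_j)\ge c_1\rho_j$.}

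\medskip
\noindent{\bf Assumption E} (Non-resonance). {\it For each $k\neq0$ and almost every $\xi\in\m O_0$, $(k,\xi)\notin\Sigma^0(\xi)-\Sigma^0(\xi)$.}

\medskip
Both follow from Assumption B when the $\lambda_j$ do not depend on $\xi$.

\begin{thm}[Existence]\label{T1}
Assume {\bf A, B, C, D} and
\begin{equation}\label{c1}
\rho_n=O((\log n)^{-\alpha})\quad\text{for some }\alpha>N-1 .
\end{equation}
For every $\gamma>0$ there are $\e_*,C_*>0$, independent of $R$, with the following property. If $\e\le\e_*$, there are a set $\m O\subset\m O_0$ with $\Meas(\m O_0\setminus\m O)\le\gamma$ and real analytic symplectic maps $\Phi:D_{1/2}\to D_1$, indexed by $\xi\in\m O$, such that
\begin{equation}\label{NF}
H\circ\Phi=(\omega(\xi),y)+\tfrac12\la(\Lambda+B(x;\xi))w,w\ra+R^\infty,\qquad
R^\infty=O(|y|^2+|y|\|w\|_h+\|w\|_h^3).
\end{equation}
The quantities $\Phi-\mathrm{id}$, $\omega-\xi$, $B\in\m L(h,h_\rho)$ and $X_{R^\infty}$, together with their Lipschitz constants in $\xi$, are bounded by $C_*\e$. In particular $\Phi(\mathbb T^N\times\{0\}\times\{0\})$ is an analytic invariant torus with frequency $\omega$.
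\end{thm}

The second threshold involves the sequence
\[
g(n)=\min_{1\le l\le n}(\rho_l+l\rho_n)\ \ge\ \rho_n .
\]

\begin{thm}[Reducibility]\label{T2}
Assume {\bf A, B, C, E} and
\begin{equation}\label{c2}
g(n)=O((\log n)^{-\alpha})\quad\text{for some }\alpha>N-1 .
\end{equation}
Then the conclusion of Theorem \ref{T1} holds with $B$ independent of $x$.
\end{thm}

\begin{Corollary}\label{Cor}
In Theorem \ref{T2}, a further real linear symplectic map $U$, with $\|U-1\|_{h\to h}\le C_*\e$, brings the quadratic form in \eqref{NF} to $\la Az,\bar z\ra$ with $A$ Hermitian. The linearized normal flow then conserves $\sum|z_j|^2$, and its Lyapunov exponents in $h$ vanish.
\end{Corollary}

\begin{thm}[Sharpness]\label{T3}
Let $N\ge2$, $\varpi>0$ and $a_j=j^p$. In each case below there are frequencies $\lambda_j$, independent of $\xi$ and satisfying {\bf B} with $\m E=\{\varpi\}$, and perturbations $R$ satisfying {\bf C} with arbitrarily small $\e$, that have the stated property.
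\begin{enumerate}
\item[(i)] If $\limsup\rho_n(\log n)^{N-1}>0$, then for almost every $\xi$ no solution stays bounded in $h$. So there is no invariant torus.
\item[(ii)] If $\limsup g(n)(\log n)^{N-1}>0$, then $R$ is a quadratic form in $w$, and for almost every $\xi$ the linear equation for $w$ has exponentially growing solutions. So the conclusion of Theorem \ref{T2} fails.
\end{enumerate}
The same holds for $\varpi=0$ if the upper limit is infinite, $\inf\rho_{2j}/\rho_j>0$, and, in (ii), $p=0$.
\end{thm}

\begin{rem}
For $N\ge2$ and $\rho_j=(\log(e+j))^{-\alpha}$, the conclusion of Theorem \ref{T1} holds for all systems obeying {\bf A--D} if and only if $\alpha>N-1$.

The conclusion of Theorem \ref{T2} holds for all $N$ and all systems obeying its other assumptions if and only if $g(n)$ decays faster than every power of $\log n$. Roughly speaking, $g(n)$ is $\rho_l$ at $l=1/\rho_n$. So the critical growth of $1/\rho_n$ is a compositional square root of $(\log n)^{N-1}$. For instance, \eqref{c2} holds for $\rho_j=\exp(-(\log j)^\beta)$ with any $\beta>0$, as one sees by taking $l\approx\rho_n^{-1/2}$. It fails for $\rho_j=\exp(-(\log\log j)^\beta)$ with any $\beta$, and hence for every power of the logarithm. Between the two thresholds the tori persist but can be unstable.
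\end{rem}

\begin{rem}
To compare with \cite{Y}, enumerate $\mathbb Z^d$ by increasing length and absorb the operator $B^0$ of \cite{Y} into $R$. Then $\rho_n\approx n^{-\kappa/d}$, so $g(n)$ decays like a power of $n$. The transversality conditions used there imply Assumption {\bf E}. Besides reaching the optimal decay, Theorem \ref{T2} allows several limit-points and needs no lower bound on $|\lambda_j-\varpi|$ when $\varpi\ne0$. It neither assumes nor asserts bounds on majorants.

The case $\varpi<0$ follows on replacing $H$ by $-H$. Some condition at $k=0$, such as $\lambda_j\ge c_1\rho_j$, is unavoidable. Indeed, if $\inf\lambda_j/\rho_j=0$, there is $f\in h_\rho$ with $\Lambda^{-1}f\notin h$, and $R=\e\la f,w\ra$ leaves no bounded solution.
\end{rem}

The two thresholds come from the two Melnikov conditions. At Fourier scale $K$ an analytic scheme can resolve almost $e^K$ frequencies individually. The remaining ones form a cluster of width about $\rho_{e^K}$.
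\begin{itemize}
\item The first conditions ask $(k,\omega)$ to avoid this cluster, which costs measure $K^{N-1}\rho_{e^K}$. We impose nothing more and use multiscale analysis \cite{FS,Bo}. Following Berti--Bolle \cite{BB}, we vary eigenvalues by dilating $\omega$ and count resonant intervals by Fubini's theorem. A bound of Wegner type \cite{We} then makes the number of resonant sites sublinear.
\item The second conditions ask $(k,\omega)$ to avoid the translates of the cluster by all other frequencies, which costs $K^{N-1}g(e^K)$. The use of two cut-offs for this purpose is Yuan's idea. We combine it with the min--max principle and Rosenblum's formula \cite{R}.
\end{itemize}
The nonlinear iteration is a standard one, with triangular homological equations as in \cite{EK,Y}.

\section{The linear equation for the first Melnikov conditions}

Constants $c,C>0$ depend only on $\gamma$ and the data in the assumptions, and not on $R$, $\xi$, $m$ or $m_0$. The starting index $m_0$ is always taken large enough.

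Fix $\tau\in(N-1,\alpha)$. Put $b_i=1-(7-i)\iota$ for $1\le i\le6$, where $0<\iota<1/10$ is so small that $\alpha b_1b_4>\tau$. Note that $b_4b_6>b_3$. For $m\ge m_0$ define:
\begin{itemize}
\item $K_m=2^m$ and $Q_m=\{k:|k|_\infty\le K_m\}$, with $\Pi_m$ the projection onto Fourier modes in $Q_m$;
\item $\eta_m=K_m^{-\alpha b_1}$, $K_m^*=e^{K_m^{b_2}}$, $\delta_m=e^{-K_m^{b_3}}$, $A_m=e^{K_m^{b_5}}$ and $\e_m=e^{-K_m^{b_6}}$;
\item $\sigma_m=m^{-2}$, $t_{m_0}=1$ and $t_{m+1}=t_m-10\sigma_m>3/4$;
\item $s_m=s_0t_m$ and $s_m'=s_0(t_m-\sigma_m)$.
\end{itemize}
The symbol $\Gamma$ stands for any quantity bounded by $\exp(CK_m^{b_5})$. For a periodic function with values in $h_\rho$ or $\m L(h,h_\rho)$, put $|f|_s=\sum_k\|\hat f(k)\|e^{s|k|}$.

In this section and the next we are given nested Borel sets $\m O_l$, frequencies $\omega_l(\xi)$ and real symmetric operators $B_l(x;\xi)$, for $m_0\le l\le m$. They satisfy
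\begin{equation}\label{adm}
\omega_{m_0}=\xi,\quad B_{m_0}=0,\qquad
|\omega_{l+1}-\omega_l|^{\m O_{l+1}}+|B_{l+1}-B_l|_{s_{l+1}}^{\m O_{l+1}}\le\e_l^{1/2}.
\end{equation}

After a set of measure at most $\gamma/2$ is discarded, $\m O_0$ splits into finitely many separated pieces. We can arrange that the convex hull of each piece avoids the origin and lies in the neighborhood of Assumption {\bf D}. In this section $\m O_{m_0}$ is one such piece.

\begin{lem}\label{L1}
Assume {\bf A, B, D} and \eqref{c1}. There is a rule for choosing $\m O_{m+1}\subset\m O_m$, with $\Meas(\m O_m\setminus\m O_{m+1})\le CK_m^{-c}$, such that the following holds if the rule has been used at every step. On $\m O_{m+1}$ one has $|(k,\omega_m)|\ge K_m^{-\tau}$ for $0\ne k\in Q_m$. Moreover, for $G=\Pi_mG$ the equation
\begin{equation}\label{lin}
\Pi_m\big(J\omega_m\cdot\partial_x+\Lambda+B_m(x)\big)f=G,\qquad f=\Pi_mf,
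\end{equation}
has a unique $h$-valued solution, and
\begin{equation}\label{linest}
\|\hat f(0)\|_h^{\m O_{m+1}}+|f-\hat f(0)|_s^{\m O_{m+1}}\le\Gamma|G|_s^{\m O_{m+1}},\qquad 0\le s\le s_m' .
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1. Normalization.} Let $W_l=\rho^{-1/2}B_l\rho^{-1/2}$. By Lemma \ref{A1} and \eqref{adm},
\[
\sum_k\|\hat W_l(k)\|_{\ell^2\to\ell^2}e^{s_l|k|}\le C\e_{m_0}^{1/2}\le\min(1,c_1/2),
\]
and the Lipschitz constant in $\xi$ obeys the same bound. For $\theta\in\mathbb R$ and $\omega\in\mathbb R^N$ put $\nu_k=\theta+(k,\omega)$. On $\ell^2(Q_l;\ell^2)$ consider the self-adjoint operator
\[
\m T_l(\theta,\omega)=\m D+W_l,\qquad (\m Du)_k=\rho^{-1}(\mi\nu_kJ+\Lambda)u_k ,
\]
where $W_l$ acts by convolution. In an eigenbasis of $\mi J$, the operator $\m D$ is diagonal with entries $(\lambda_j\pm\nu_k)/\rho_j$. Finitely supported vectors form a core. Until Step 5 all norms are $\ell^2$ norms.

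Call $(\theta,\omega)$ {\it $(\eta,\delta)$-resonant at level $l$} if both of the following hold:
\begin{itemize}
\item for each $k\in Q_l$, either $\nu_k=0$ or $\dist(\nu_k,\m E^\pm)\ge\eta$;
\item $\|\m T_lu\|<\delta\|u\|$ for some $u$.
\end{itemize}
Call the index $j$ {\it high} if $4(c_1+c_2)\rho_j\le\eta_l$, and {\it low} otherwise. By \eqref{c1}, low indices satisfy $j\le n_l:=\exp(CK_l^{b_1})$. For high $j$, Assumption {\bf B} gives
\begin{equation}\label{high}
|\lambda_j\pm\nu|\ge\eta_l/4\ge c_1\rho_j\ \text{ if }\dist(\nu,\m E^\pm)\ge\eta_l/2,\qquad
|\lambda_j\pm\nu|\ge c_1\rho_j\ \text{ if }\nu=0 .
\end{equation}

{\bf Step 2. Variation of eigenvalues.} Let $\theta(\omega)$ be continuous and positively homogeneous of degree one. We claim that, with $\omega=\omega_l(\xi)$,
\begin{equation}\label{weg}
\Meas\{\xi\in\m O_l:(\theta(\omega),\omega)\text{ is }(\eta_l/2,2\delta_l)\text{-resonant at level }l\}\le CK_l^{2N}n_l\delta_l .
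\end{equation}
The map $\omega_l$ is bi-Lipschitz, so it suffices to prove this bound on each ray $\omega=te$, $|e|=1$. There $t$ stays in a compact subset of $(0,\infty)$. By Fatou's lemma we may also compress $\m T_l$ to the indices $j\le L$, provided that the bound is uniform in $L$.

Suppose that $\omega_l(\xi)=te$ and $\omega_l(\xi')=t'e$ with $t<t'$. Let $\xi(r)$, $t\le r\le t'$, be the affine path from $\xi$ to $\xi'$. By \eqref{adm}, $r\dot\xi(r)=\xi(r)+O(\e_{m_0}^{1/2})$. Assumption {\bf D} therefore gives
\[
\frac d{dr}\frac{\lambda_j(\xi(r))}r\le-c\rho_j .
\]
The numbers $\nu_k/t$ are constant on the ray, and $W_l/t$ has a small Lipschitz constant. Hence $\m T_l(t)/t-\m T_l(t')/t'\ge c(t'-t)$ as Hermitian matrices. Each ordered eigenvalue of $\m T_l/t$ is therefore $O(\delta_l)$ only on a set of $t$ of measure $O(\delta_l)$.

It remains to count the eigenvalues that matter. The values of $t$ at which some $\nu_k$ lies in $\m E^\pm\setminus\{0\}$ cut the ray into at most $CK_l^N$ intervals. Fix one of them, and consider those $t$ in it for which the first condition in the definition of resonance holds. By \eqref{high}, each entry of $\m D$ with high $j$ has modulus at least $c_1$. Its sign is that of $\varpi_j\pm\nu_k$, or is positive if $\nu_k=0$, so it does not depend on $t$. Since $\|W_l\|\le c_1/2$, the min--max principle shows that only a fixed set of at most $2n_l|Q_l|$ ordered eigenvalues can enter $(-c_1/2,c_1/2)$. This proves \eqref{weg}.

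{\bf Step 3. The rule.} Let $\m O_{l+1}$ consist of those $\xi\in\m O_l$ for which $\omega=\omega_l(\xi)$ satisfies:
\begin{enumerate}
\item[(a)] $\dist((k,\omega),\m E^\pm)\ge2K_l^{-\tau}$ for $0<|k|_\infty\le2K_l$;
\item[(b)] no $\theta=(k,\omega)$ with $|k|_\infty\le K_l^*$ is $(\eta_l/2,2\delta_l)$-resonant at level $l$;
\item[(c)] at most $M_l:=K_l^{2N+2}n_l\eta_l^{-3}$ points $\theta\in|\omega|\delta_l\eta_l^3\mathbb Z$ are $(\eta_l/2,2\delta_l)$-resonant at level $l$.
\end{enumerate}
Condition (a) costs measure $CK_l^{N-1-\tau}\log K_l$, by Lemma \ref{A2}. Condition (b) costs at most $K_l^{-1}$, by \eqref{weg} and $b_1,b_2<b_3$. Resonance forces $|\theta|\le CK_l$, so (c) concerns at most $CK_l\delta_l^{-1}\eta_l^{-3}$ points. By \eqref{weg} and Chebyshev's inequality it costs $CK_l^{-1}$.

Now fix $\xi\in\m O_{m+1}$ and $\omega=\omega_m(\xi)$, and write $\m T_l(\theta)=\m T_l(\theta,\omega)$. Let $\Theta_l$ be the set of $\theta$ that are $(\eta_l,\delta_l)$-resonant at level $l$ with no $\nu_k$ equal to zero. For $\theta\in\Theta_l$ and a corresponding vector $u$, \eqref{high} gives
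\[
\|\rho^{-1}u\|\le C\eta_l^{-1}(\|\m Du\|+\|u\|)\le C\eta_l^{-1}\|u\| .
\]
So if each $\nu_k$ is moved by at most $\delta_l\eta_l^2$, the result is still $(\eta_l/2,2\delta_l)$-resonant. We have $|\omega-\omega_l|\le2\e_l^{1/2}$ and $K_l^*\e_l^{1/2}\ll\delta_l\eta_l^2$. Hence (a)--(c) imply, for $m_0\le l\le m$:
\begin{enumerate}
\item[(a$'$)] $\dist((k,\omega),\m E^\pm)\ge K_l^{-\tau}$ for $0<|k|_\infty\le2K_l$;
\item[(b$'$)] $(k,\omega)\notin\Theta_l$ for $|k|_\infty\le K_l^*$;
\item[(c$'$)] $\Theta_l$ is covered by $M_l\le\exp(CK_l^{b_1})$ intervals of length $\delta_l$.
\end{enumerate}

{\bf Step 4. Exponential decay.} Call $\theta$ {\it $l$-clean} if $\nu_k\notin\Theta_i$ for all $k\in Q_l$ and all $m_0\le i\le l$ with $K_i^*\ge K_l$. We prove the following by induction on $l\le m$.

\smallskip
\noindent{\it Claim. Suppose that $\theta$ is $l$-clean and that $\|\m T_l(\theta)u\|\ge\delta_l\|u\|$ for all $u$. Then for all $u$, and every real function $\phi$ on $\mathbb Z^N$ with Lipschitz constant at most $s_l'$,}
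\begin{equation}\label{carl}
\|e^\phi u\|\le A_l\|e^\phi\m T_l(\theta)u\| .
\end{equation}

Put $l'=\lceil b_4l\rceil<l$. If $l'<m_0$, then $b_4b_6>b_3$ gives $\|W_l-e^\phi W_le^{-\phi}\|\le C\e_{m_0}^{1/2}\le\delta_l/2$, and \eqref{carl} follows. So assume $l'\ge m_0$.

Call a site $k\in Q_l$ {\it marked} if $\dist(\nu_k,\m E^\pm)<\eta_{l'}$, or if $\nu_k\in\Theta_i$ for some $i\le l'$ with $K_{l'}\le K_i^*<K_l$. By (a$'$), the numbers $\nu_k$, $k\in Q_l$, are $K_l^{-\tau}$-separated. We have $2\eta_{l'}<K_l^{-\tau}$, and for the indices $i$ in question
\[
\delta_i\le\exp\big(-(\log K_{l'})^{b_3/b_2}\big)<K_l^{-\tau},\qquad
M_i\le\exp\big(C(\log K_l)^{b_1/b_2}\big).
\]
By (c$'$) there are at most $|\m E^\pm|+\sum_iM_i\le K_l^{\iota/2}$ marked sites. Let $Z$ be the set of sites within sup-distance $2K_{l'}$ of a marked site.

We next flatten the weight near $Z$. The cubes of radius $3K_{l'}$ about the marked sites are mapped by $\phi$ into intervals of total length at most $CK_l^{\iota/2}K_{l'}$. Let $\chi$ have derivative $0$ on these intervals and $1$ elsewhere, with $\chi(0)=0$. Then $\psi=\chi\circ\phi$ is $s_l'$-Lipschitz and constant on each cube, and $|\psi-\phi|\le CK_l^{\iota/2}K_{l'}$. Put
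\[
v=e^\psi u,\qquad F=e^\psi\m T_l(\theta)u,\qquad q=e^{-s_0\sigma_lK_{l'}} .
\]

Let $k_0\in Q_l\setminus Z$. Choose a cube $Q'=k_1+Q_{l'}\subset Q_l$ that contains $(k_0+Q_{l'})\cap Q_l$. It has no marked site. Hence $\nu_{k_1}$ is $l'$-clean, and $\nu_{k_1}\notin\Theta_{l'}$ gives $\|\m T_{l'}(\nu_{k_1})u'\|\ge\delta_{l'}\|u'\|$ for all $u'$. So the Claim at level $l'$ applies.

Replacing $W_{l'}$ by $W_l$ changes the operator by at most $C\e_{l'}^{1/2}\le1/(2A_{l'})$ in any $s_l$-Lipschitz weight, and $s_l\le s'_{l'}$. Thus the restriction $\m T'$ of $\m T_l(\theta)$ to $Q'$ satisfies \eqref{carl} with constant $2A_{l'}$ for all $s_l$-Lipschitz weights. Use the weight $\psi(k)-s_0\sigma_l|k-k_0|$ in the identity
\[
\m T'1_{Q'}u=1_{Q'}\m T_l(\theta)u-1_{Q'}W_l1_{Q_l\setminus Q'}u .
\]
This gives $\|v_{k_0}\|\le2A_{l'}(\|F\|+q\|v\|)$. Summing over $k_0$,
\begin{equation}\label{good}
\|1_{Q_l\setminus Z}v\|\le2|Q_l|A_{l'}(\|F\|+q\|v\|).
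\end{equation}

On the other hand, $\m T_l(\theta)v=F+(W_l-e^\psi W_le^{-\psi})v$, and the operator in parentheses has norm at most $2$. Its $(k,k')$ entry vanishes when $k'\in Z$ and $|k-k'|\le K_{l'}$. So its norm on vectors supported in $Z$ is at most $2q$. With \eqref{good} we obtain
\[
\delta_l\|v\|\le\|F\|+2\|1_{Q_l\setminus Z}v\|+2q\|v\|\le7|Q_l|A_{l'}(\|F\|+q\|v\|).
\]
Since $b_4>b_3$ and $b_5<1$, we have $14|Q_l|A_{l'}q\le\delta_l$, and the last term can be absorbed. Returning from $\psi$ to $\phi$ yields \eqref{carl} with the constant
\[
14|Q_l|A_{l'}\delta_l^{-1}\exp(CK_l^{\iota/2}K_{l'})\le A_l ,
\]
because $K_{l'}\le2K_l^{b_4}$ and $b_4+\iota/2<b_5$. The Claim is proved.

By (b$'$), $\theta=0$ is $m$-clean. By (a), and by (b) with $k=0$, it satisfies the other hypothesis of the Claim. So \eqref{carl} holds for $\m T_m(0)$.

{\bf Step 5. Return to $h$.} Equation \eqref{lin} reads $\m T_m(0)\rho^{1/2}\hat f=\rho^{-1/2}\hat G$. Let $P$ project onto the low indices. By \eqref{carl} with $\phi=s|k|$,
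\[
|Pf|_s\le Cn_m^p\eta_m^{-3/2}|Q_m|A_m|G|_s\le\Gamma|G|_s .
\]
For the high indices, \eqref{high} and the equation give
\[
\sum_k\|(1-P)\hat f(k)\|_he^{s|k|}\le C|G|_s+C\e_{m_0}^{1/2}\sum_k\|\hat f(k)\|_he^{s|k|} .
\]
Hence $\sum_k\|\hat f(k)\|_he^{s|k|}\le\Gamma|G|_s$. The high indices can be eliminated by a Neumann series, leaving a finite square system. So this a priori bound gives existence and uniqueness.

For $k\ne0$, $\operatorname{diag}(\mi\nu_kJ+\varpi_j)\hat f(k)$ equals $\hat G(k)$ minus terms that map $h$ into $h_\rho$. By (a), we get $|f-\hat f(0)|_s\le\Gamma|G|_s$.

Finally, the operators in \eqref{lin} at $\xi$ and $\xi'$ differ by $O(K_m|\xi-\xi'|)$, as maps from the norm on the left of \eqref{linest} to the norm on the right. Here one uses that the frequency term vanishes at $k=0$. The resolvent identity gives the Lipschitz estimate.
\end{proof}

\section{The linear equation for the second Melnikov conditions}

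\begin{lem}\label{L2}
Assume {\bf A, B, E} and \eqref{c2}. There is a set $\m O^*\subset\m O_0$, independent of $m_0$, with $\Meas(\m O_0\setminus\m O^*)\le\gamma/2$ and the following property. Suppose that $\m O_m\subset\m O^*$ and that $B_m$ does not depend on $x$, and put $S=\Lambda+B_m$. Then there is $\m O_{m+1}\subset\m O_m$, with $\Meas(\m O_m\setminus\m O_{m+1})\le CK_m^{-c}$, on which the following hold.
\begin{enumerate}
\item[(i)] Equation \eqref{lin} is uniquely solvable, and \eqref{linest} holds.
\item[(ii)] For $0\ne k\in Q_m$ and $\nu=(k,\omega_m)$, one has $|\nu|^{-1}\le\Gamma$. The operator
\begin{equation}\label{syl}
X\mapsto\mi\nu X-SJX+XJS
\end{equation}
is invertible on $\m L(h,h_\rho)$. Its inverse preserves symmetry, and has norm and Lipschitz constant at most $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{A1}, with $\e'=C\e_{m_0}^{1/2}\le c_1/2$, we have the inequalities of quadratic forms
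\begin{equation}\label{form}
\Lambda-\e'\rho\le S\le\Lambda+\e'\rho,\qquad S(\xi')\le(1+C|\xi-\xi'|)S(\xi).
\end{equation}
Let $\m A=-\mi JS$ and $\m A'=-\mi S^{1/2}JS^{1/2}$. Then $S^{1/2}\m A=\m A'S^{1/2}$, and $\m A'$ is self-adjoint on $\ell^2$. Its spectrum $\Sigma$ is symmetric about $0$. Put
\[
n=\lceil e^{K_m^{b_1}}\rceil^2,\quad \eta=2(c_2+1)(\rho_n+n^{-1}),\quad d=n^{-3},\quad
\Sigma^*=\Sigma\cup(\m E^\pm+[-\eta,\eta]).
\]
We define $\m O_{m+1}$ by the conditions
\begin{equation}\label{mel}
\dist\big((k,\omega_m),\Sigma^*-\Sigma^*\big)\ge2d,\qquad 0\ne k\in Q_m .
\end{equation}

{\bf Step 1. The measure.} Compress $S$ to the indices $j\le L$. The corresponding operators $\m A'_L$ converge strongly to $\m A'$, so every point of $\Sigma$ is a limit of their eigenvalues. By Fatou's lemma it is enough to estimate the excluded measure for the compressions, uniformly in $L$.

Let $\pm\mu_i$, with $0<\mu_1\le\dots\le\mu_L$, be the eigenvalues of the compression. The min--max principle gives
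\[
\mu_i^{-1}=\max_{\dim V=i}\ \min_{0\ne w\in V}\frac{\la\mi Jw,\bar w\ra}{\la Sw,\bar w\ra}.
\]
So $\mu_i$ is monotone and homogeneous in $S$. By \eqref{form}, $\Lip\mu_i\le C$. Moreover $\mu_i$ lies between the $i$-th smallest of the numbers $\lambda_j-\e'\rho_j$ and the $i$-th smallest of the numbers $\lambda_j+\e'\rho_j$.

Let $\varpi_{(1)}\le\dots\le\varpi_{(L)}$ be the increasing rearrangement of $\varpi_1,\dots,\varpi_L$. For any $l\ge1$, all but $l$ of the numbers $\lambda_j\pm\e'\rho_j$, with a fixed sign, lie within $C\rho_l$ of $\varpi_j$. Therefore
\[
\varpi_{(i-l)}-C\rho_l\le\mu_i\le\varpi_{(i+l)}+C\rho_l\qquad(l<i\le L-l).
\]
Since $\m E$ is finite, there is an index set $I_l$, independent of $\xi$, with $|I_l|\le Cl$ and $\dist(\mu_i,\m E)\le C\rho_l$ for $i\notin I_l$.

Choose $l\le\sqrt n$ attaining $g(\sqrt n)$. The $2d$-neighborhood of $\Sigma^*-\Sigma^*$ is covered by three families of intervals:
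\begin{itemize}
\item those of radius $2d$ about $\pm\mu_i\pm\mu_{i'}$, with $i,i'\in I_n$;
\item those of radius $C\eta$ about the points of $\pm\mu_i+\m E^\pm$, with $i\in I_l$;
\item those of radius $C(\rho_l+\eta)$ about the points of $\m E^\pm+\m E^\pm$.
\end{itemize}
Their centers are $C$-Lipschitz in $\xi$. Their total length is at most
\[
C(n^2d+l\eta+\rho_l)\le C\big(g(\sqrt n)+n^{-1/2}\big)\le CK_m^{-\alpha b_1}.
\]
By Lemma \ref{A2} there is a constant $k_*$ such that the conditions \eqref{mel} with $|k|\ge k_*$ cost at most $CK_m^{N-1-\alpha b_1}\log K_m$.

For $0<|k|<k_*$, Assumption {\bf E} provides $\m O^*$ and $d_0>0$ with $\dist((k,\xi),\Sigma^0-\Sigma^0)\ge d_0$ on $\m O^*$. The set $\Sigma^*$ lies within $\e'+\eta$ of $\Sigma^0$. So for these $k$, \eqref{mel} holds on all of $\m O_m$.

{\bf Step 2. The resolvent.} Suppose that $\dist(\zeta,\Sigma^*)\ge d$ and $(\zeta-\m A)w=f$ in $h$. Self-adjointness of $\m A'$ gives $\|S^{1/2}w\|_{\ell^2}\le d^{-1}\|S^{1/2}f\|_{\ell^2}$.

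Let $P$ project onto the indices with $2(c_2+1)\rho_j>\eta$; these satisfy $j<n$. Since $S\ge c_1\rho/2$, we get $\|Pw\|_h\le Cn^p\eta^{-1/2}d^{-1}\|f\|_h$. For the other indices $|\zeta\pm\lambda_j|\ge\eta/2$, and so
\[
\|(1-P)w\|_h\le2\eta^{-1}\|f\|_h+C\e'\|w\|_h .
\]
Hence $\|w\|_h\le\Gamma\|f\|_h$.

The operator $\m A$ differs from $-\mi J\operatorname{diag}(\varpi_j)$ by a bounded map $h\to h_\rho$, which is compact on $h$. By the Fredholm alternative, $\zeta-\m A$ is invertible on $h$. The same decomposition gives $\|w\|_{h_\rho}\le\eta^{-1}(\|f\|_{h_\rho}+C\|w\|_h)$. Thus $(\zeta-\m A)^{-1}$ has norm at most $\Gamma$ on both $h$ and $h_\rho$.

{\bf Step 3. The equations.} Since $0\in\Sigma^*$, \eqref{mel} gives $\dist(\nu,\Sigma^*)\ge2d$. Now $\mi\nu J+S=\mi J(\nu-\m A)$, so Step 2 solves \eqref{lin} for $k\ne0$. For $k=0$, the operator $S^{-1}=(1+\Lambda^{-1}B_m)^{-1}\Lambda^{-1}$ is bounded from $h_\rho$ to $h$.

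With $X=JZ$, the equation for \eqref{syl} with right side $Y$ becomes $(\nu-\m A)Z+Z\m A=\mi JY$. Let $\m C$ be the boundary of the region $\{\dist(\Re\zeta,\Sigma^*)\le d,\ |\Im\zeta|\le d\}$. Its length is at most $C$. By \eqref{mel}, $\zeta+\nu$ is at distance at least $d$ from $\Sigma^*$ throughout this region. Hence
\[
Z=\frac1{2\pi\mi}\oint_{\m C}(\zeta+\nu-\m A)^{-1}\,\mi JY\,(\zeta-\m A)^{-1}\,d\zeta
\]
is a solution, and $\|Z\|_{h\to h_\rho}\le\Gamma\|Y\|_{h\to h_\rho}$.

On the larger space of bounded bilinear forms on $h$, the operator \eqref{syl} is $\mi\nu$ plus two commuting operators whose spectra lie in that of $JS$. By \eqref{mel} it is injective there. It commutes with transposition, so the solution is unique, and is symmetric when $Y$ is. The Lipschitz bounds follow from the resolvent identity, as in Lemma \ref{L1}.
\end{proof}

\section{Iterative lemma}

We prove Theorems \ref{T1} and \ref{T2} together, and refer to them as Case I and Case II. The initial set $\m O_{m_0}$ is the one specified in Section 2 in Case I, and $\m O^*$ in Case II.

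Give $x$, $w$, $y$ the degrees $0$, $1$, $2$. The component of degree $i$ of a Hamiltonian $f$ is
\[
f_i=\frac1{2\pi\mi}\oint_{|\zeta|=1}f(x,\zeta^2y,\zeta w)\zeta^{-i-1}d\zeta ,
\]
so $\|f_i\|_t\le\|f\|_t$. The {\it jet} of $f$ is $f^T=f_0+f_1+f_2$.

\begin{lem}\label{IT}
Let $\hat\e=3\e/\e_{m_0}\le1$. For all $m\ge m_0$ there are real Hamiltonians
\[
H_m=\m N_m+P_m+R_m,\qquad \m N_m=(\omega_m,y)+\tfrac12\la(\Lambda+B_m)w,w\ra ,
\]
on $D_{t_m}\times\m O_m$, with $H_{m_0}=H$, $\omega_{m_0}=\xi$ and $B_{m_0}=0$, such that:
\begin{enumerate}
\item[(1)] $P_m^T=P_m$, $R_m^T=0$, $\|P_m\|_{t_m}^{\m O_m}\le\hat\e\e_m$ and $\|R_m\|_{t_m}^{\m O_m}\le1$;
\item[(2)] $B_m$ is independent of $x$ in Case II;
\item[(3)] $\m O_{m+1}$ is given by Lemma \ref{L1} in Case I and by Lemma \ref{L2} in Case II;
\item[(4)] $H_{m+1}=H_m\circ\Psi_m$ for a real symplectic map $\Psi_m:D_{t_{m+1}}\to D_{t_m}$;
\item[(5)] on $\m O_{m+1}$, with Lipschitz constants included,
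\[
|\omega_{m+1}-\omega_m|+|B_{m+1}-B_m|_{s_{m+1}}+\|R_{m+1}-R_m\|_{t_{m+1}}
+\sup_{D_{t_{m+1}}}\big(\|\Psi_m-\mathrm{id}\|+\|D\Psi_m-1\|\big)\le\hat\e\e_m^{1/2}.
\]
\end{enumerate}
\end{lem}

The induction starts with $P_{m_0}=R^T$, and (5) implies \eqref{adm}. The inductive step occupies the next two sections. There we drop the index $m$ from $\m N,P,R,\omega,B,\Pi,t,\sigma$, and all norms include the Lipschitz constant on $\m O_{m+1}$.

\section{The homological equations and their solutions}

The generating functions have the form $F=F'+\la f^0,w\ra$, where $\|F'\|_t<\infty$ and $f^0$ is a constant vector that lies only in $h$. Put $\tn F_t=\|F'\|_t+\|f^0\|_h$. The vector field $X_{\{f,F\}}$ equals $DX_f\,X_F-DX_F\,X_f$, and the constant $f^0$ does not contribute to $DX_F$. So both terms take values in $\mathbb C^{2N}\times h_\rho$. Cauchy's inequality, applied also to difference quotients in $\xi$, gives for $t''<t'$
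\begin{equation}\label{br}
\|\{f,F\}\|_{t''}\le\frac{C\tn F_{t'}}{t'-t''}\|f\|_{t'},\qquad
\frac1{n!}\|\mathrm{ad}_F^nf\|_{t''}\le\Big(\frac{C\tn F_{t'}}{t'-t''}\Big)^n\|f\|_{t'} ,
\end{equation}
where $\mathrm{ad}_Ff=\{f,F\}$. The second bound follows from the first by $n$ equal reductions of the domain.

With $S=\Lambda+B$ we have
\[
\{\m N,F\}=-\omega\cdot\partial_xF-\la\nabla_wF,JSw\ra+\tfrac12\la(\partial_yF\cdot\partial_xB)w,w\ra .
\]
This operation preserves degrees. Given a jet
\[
G=\Pi G=G^x+\la G^w,w\ra+(G^y,y)+\tfrac12\la G^{ww}w,w\ra ,
\]
we define a jet $F=\m SG$, with Fourier modes in $Q_m$, as follows.
\begin{itemize}
\item $F^x$ and $F^y$ have zero mean and solve $\omega\cdot\partial_xF^\bullet=G^\bullet-\widehat{G^\bullet}(0)$.
\item $F^w=Jf$, where $f$ solves \eqref{lin} with right side $G^w$.
\item In Case I, $F^{ww}=0$. In Case II, $F^{ww}$ has zero mean, and for $k\ne0$ the operator \eqref{syl} maps $\widehat{F^{ww}}(k)$ to $\widehat{G^{ww}}(k)$.
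\end{itemize}
The map $\m S$ preserves degrees. It preserves reality, by uniqueness. Modulo constants,
\begin{equation}\label{hom}
\Pi\{\m N,F\}+G=\hat{\m N}:=(\widehat{G^y}(0),y)+\tfrac12\la\Delta B\,w,w\ra .
\end{equation}
Here $\Delta B=G^{ww}+\Pi(F^y\cdot\partial_xB)$ in Case I, and $\Delta B=\widehat{G^{ww}}(0)$ in Case II. The remaining part of $\{\m N,F\}$ vanishes in Case II. In Case I it is
\[
(1-\Pi)\big(-\la Bf,w\ra+\tfrac12\la(F^y\cdot\partial_xB)w,w\ra\big).
\]

For trigonometric polynomials with modes in $Q_m$, supremum norms and sums of Fourier coefficients differ by a power of $K_m$. Lemmas \ref{L1} and \ref{L2} therefore give, for $t'\le t-\sigma$,
\begin{equation}\label{S}
\tn{\m SG}_{t'}+\|\{\m N,\m SG\}\|_{t'}+\|\hat{\m N}\|_{t'}\le\Gamma\|G\|_{t'} .
\end{equation}

Since $R$ contains only degrees $\ge3$, its bracket with a function of degree $i$ contains only degrees $\ge i+1$. We can thus define successively
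\[
G_0=\Pi P_0,\qquad G_1=\Pi\big(P+\{R,\m SG_0\}\big)_1,\qquad
G_2=\Pi\big(P+\{R,\m S(G_0+G_1)\}\big)_2 .
\]
Then $G=G_0+G_1+G_2$ and $F=\m SG$ satisfy
\begin{equation}\label{G}
G=\Pi\big(P+\{R,F\}^T\big).
\end{equation}
By \eqref{br} and \eqref{S},
\begin{equation}\label{F}
\tn F_{t-4\sigma}+\|\{\m N,F\}\|_{t-4\sigma}+\|\{R,F\}\|_{t-4\sigma}+\|\hat{\m N}\|_{t-4\sigma}\le\Gamma\hat\e\e_m .
\end{equation}

\section{Estimates for the new perturbation}

We have $\Gamma\e_m\ll\sigma$. So the flow of $X_F$ maps $D_{t-5\sigma}$ into $D_{t-4\sigma}$ for complex times of modulus at most $2$. Let $\Psi_m$ be its time-one map. By the Lie series,
\[
H_m\circ\Psi_m=\m N+\{\m N,F\}+P+R+\{R,F\}+\m R,
\]
where
\[
\m R=\sum_{n\ge1}\frac{\mathrm{ad}_F^nP}{n!}+\sum_{n\ge2}\frac{\mathrm{ad}_F^{n-1}(\{\m N,F\}+\{R,F\})}{n!}.
\]
From \eqref{br} and \eqref{F} we get $\|\m R\|_{t-5\sigma}\le\Gamma\hat\e\e_m^2$. In view of \eqref{hom} and \eqref{G}, we may take
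\begin{align*}
\m N_{m+1}&=\m N+\hat{\m N},\\
P_{m+1}&=(1-\Pi)\big(\{\m N,F\}+P+\{R,F\}^T\big)+\m R^T,\\
R_{m+1}&=R+\{R,F\}+\m R-(\{R,F\}+\m R)^T .
\end{align*}
The decay of Fourier coefficients gives
\[
\|P_{m+1}\|_{t_{m+1}}\le\Gamma\hat\e\big(\e_m^2+\e_me^{-cK_m/m^2}\big)\le\hat\e\e_{m+1}.
\]
The last inequality holds because $\e_{m+1}=\e_m^{2^{b_6}}$ and $b_5<b_6<1$. By \eqref{F} and Cauchy's inequality, each term in (5) is at most $\Gamma\hat\e\e_m$. Summing these increments gives $\|R_{m+1}\|_{t_{m+1}}\le1$. This proves Lemma \ref{IT}.\qed

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.} Take $m_0$ so large that the measures removed at all steps add up to at most $\gamma/2$. Put $\e_*=\e_{m_0}/3$ and $\m O=\bigcap_m\m O_m$.

By (5), the maps $\Psi_{m_0}\circ\dots\circ\Psi_m$ have uniformly bounded derivatives. They converge uniformly on $D_{3/4}$ to a real analytic symplectic map $\Phi$. The sequences $\omega_m$, $B_m$ and $R_m$ converge as well, and $P_m\to0$. This gives \eqref{NF}. Summing (5) bounds all the quantities in the theorem, and their Lipschitz constants, by $C\hat\e\e_{m_0}^{1/2}\le C_*\e$.\qed

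\medskip
\noindent{\bf Proof of Corollary \ref{Cor}.} Let $S=\Lambda+B$, $M=JS$ and $W=\rho^{-1/2}B\rho^{-1/2}$. By Lemma \ref{A1}, $\|W\|_{h\to h}=O(\e)$. For real $t\ne0$ put $G(t)=(t-J\Lambda)^{-1}$. Assumption {\bf B} gives $\|\rho G(t)\|\le c_1^{-1}$ and
\[
\int_{\mathbb R}\|\rho^{1/2}G(t)u\|_h^2\,dt\le\pi c_1^{-1}\|u\|_h^2 ,
\]
and likewise for the adjoint. This is smoothness in the sense of Kato \cite{Ka}. Moreover
\[
(t-M)^{-1}-G(t)=G(t)\rho^{1/2}\,JW(1-\rho G(t)JW)^{-1}\,\rho^{1/2}G(t).
\]
By the Cauchy--Schwarz inequality, the operator
\[
\m J=\frac1\pi\int_0^\infty\big((t-M)^{-1}+(-t-M)^{-1}\big)dt=\frac2\pi\int_0^\infty M(t^2-M^2)^{-1}dt
\]
exists weakly on $h$. For $B=0$ it equals $J$, so $\|\m J-J\|_{h\to h}=O(\e)$.

The operator $S^{1/2}$ intertwines $M$ with the injective skew-adjoint operator $S^{1/2}JS^{1/2}$. The spectral theorem then gives $\m J^2=-1$. Also $\m J$ commutes with $M$, and $J\m J$ is symmetric because $S(t^2-M^2)^{-1}$ is.

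Consequently $Z=-\m JJ=1+O(\e)$ is symmetric and $JZJ^{-1}=Z^{-1}$. Its square root $U$, defined by the power series, is symmetric and satisfies $UJU=J$ and $UJU^{-1}=\m J$. So $U$ is symplectic, and $U^{-1}MU=JU^TSU$ commutes with $J$. This says that the transformed quadratic form is $\la Az,\bar z\ra$ with $A$ Hermitian. Finally, $t-M$ is invertible on $h$ for every $t\notin\mi\mathbb R$: it is Fredholm of index zero, and injective by the intertwining. So the Lyapunov exponents vanish.\qed

\section{Sharpness of the two thresholds}

\begin{lem}\label{Dio}
Let $N\ge2$. Let $I_i$ be a bounded sequence of intervals, and $L_i$ positive integers with $L_{i+1}\ge2L_i$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the $I_i$ have a common center and decreasing lengths, and $\sum|I_i|L_i^{N-1}=\infty$;
\item[(b)] $|I_i|L_i^{N-1}\ge i^{2N^2}$.
\end{enumerate}
Then for almost every $\xi$ there are infinitely many $i$ such that $(k,\xi)\in I_i$ for some $|k|_\infty\le L_i$.
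\end{lem}

\begin{proof}
(a) We use the inhomogeneous Khintchine--Groshev theorem \cite{Sp}; see also \cite[\S2.2]{AB}. Let $\psi$ be nonincreasing with $\sum q^{N-2}\psi(q)=\infty$, and let $\theta\in\mathbb R$. The theorem states that for almost every $\zeta\in\mathbb R^{N-1}$ there are infinitely many $q\in\mathbb Z^{N-1}$ with $\dist((q,\zeta)-\theta,\mathbb Z)<\psi(|q|_\infty)$.

Fix $\xi_N\ne0$ and restrict $\zeta=(\xi_1,\dots,\xi_{N-1})/\xi_N$ to a bounded set. Let $\theta\xi_N$ be the common center. Put $\psi(q)=|I_i|/(2|\xi_N|)$ for $L_{i-1}<Cq\le L_i$. If $C$ is large, each solution $q$ extends to a vector $k$ with $|k|_\infty\le L_i$ and $(k,\xi)\in I_i$. Fubini's theorem finishes the proof.

(b) Put $L=L_ii^{-2N}$. By Lemma \ref{A2} and the Borel--Cantelli lemma, almost every $\xi$ satisfies, for all large $i$,
\[
|(k,\xi)|\ge i^{-2}L^{1-N}\qquad(0<|k|_\infty\le L).
\]
The convex body $\m K=\{u:|u|_\infty\le L,\ |(u,\xi)|\le L^{1-N}\}$ has volume at least $c(\xi)$. Its first minimum with respect to $\mathbb Z^N$ is at least $i^{-2}$. By Minkowski's second theorem its last minimum is at most $C(\xi)i^{2N-2}$. Hence $\mathbb Z^N+C(\xi)i^{2N-2}\m K=\mathbb R^N$.

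Apply this to a bounded vector $u$ for which $(u,\xi)$ is the center of $I_i$. For large $i$ we obtain $k$ with $|k|_\infty\le L_i$ and $|(k-u,\xi)|\le C(\xi)i^{2N^2-2}L_i^{1-N}<|I_i|/2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.} Put $\upsilon=0$ if $\varpi>0$ and $\upsilon=1$ if $\varpi=0$. Fix $\vartheta>0$ small in terms of $p$. We work along a rapidly increasing sequence $n=n_i$ that realizes the upper limit in the hypothesis. Let $L=L_i=\lfloor c\log n\rfloor$ and $Q=\{|k|_\infty\le L\}$, with $c$ so small that $L|Q|e^{Ns_0L}\le n^\vartheta$.

Different values of $i$ use disjoint sets of indices $j$. For unused indices put $\lambda_j=\varpi+\rho_j$. In both parts the intervals $I_i$ satisfy Lemma \ref{Dio}(a) if $\varpi>0$, and Lemma \ref{Dio}(b) if $\varpi=0$. Assumption {\bf B} will be evident from the choice of frequencies; for $\varpi=0$ it uses $\rho_{2j}\ge c\rho_j$. The perturbations do not depend on $y$, so $\dot x=\xi$.

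\medskip
(i) Let $I_i$ have length $\rho_n$ and center $\varpi+\upsilon\rho_n$. To each $k\in Q$ attach $T=\lfloor n^{7/8}\rfloor$ indices $j\in(n/2,n]$, and write $k_j=k$ for them. Space their frequencies $\lambda_j$ equally over $I_i$. Put
\[
R_i=\rho_nn^{-3/4}\sum_ja_j^{-1}\big(e^{\mi(k_j,x)}z_j+\text{c.c.}\big),\qquad R=\sum_{i\ge i_0}R_i .
\]
Then $\|R_i\|_1\le Cn^{\vartheta-1/4}$, so $\|R\|_1\to0$ as $i_0\to\infty$.

If $(k,\xi)\in I_i$, some $j$ attached to $k$ has $|\lambda_j-(k,\xi)|\le2\rho_n/T$. The coordinate $z_j$ is a forced linear oscillator, so every solution satisfies
\[
\sup_{t\ge0}a_j|z_j(t)|\ge\frac{\rho_nn^{-3/4}}{|\lambda_j-(k,\xi)|}\ge cn^{1/8}.
\]
By Lemma \ref{Dio}, for almost every $\xi$ this happens for infinitely many $i$.

\medskip
(ii) We may assume $\rho_n\ge n^{-\vartheta}$. Otherwise let $n'=\lceil n^{\vartheta/2}\rceil$. Then $g(n)\le\rho_{n'}+2n^{-\vartheta/2}$, so $g(n')\ge\rho_{n'}\ge g(n)/2\ge(n')^{-\vartheta}$, and we use $n'$ in place of $n$.

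Let $l$ be the largest integer with $l\rho_n\le\rho_l$. Then $l\to\infty$, $l\le n^\vartheta$, and
\[
g(n)\le\rho_{l+1}+(l+1)\rho_n\le4l\rho_n .
\]
Put $\beta=\rho_n/i$ and $\lambda_*=\varpi+\upsilon\rho_n$. Call the indices in $(l/2,l]$ {\it heads}. Their frequencies $\mu$ are chosen to form an arithmetic progression with step $\beta$ and center $\varpi+\upsilon\rho_l$. The intervals $\mu+\lambda_*+[-\beta/2,\beta/2]$ fill an interval $I_i$ of length at least $g(n)/(8i)$.

There are $Z=\lceil l/2\rceil|Q|$ pairs $(\mu,k)$, and $l\le Z\le n^{2\vartheta}$. Let $T=\lfloor\sqrt n\rfloor$. To the $r$-th pair attach the chain of indices $j_m=r+mZ$, $1\le m\le T$, all with frequency $\lambda_*$. If $\varpi=0$ and $p=0$, use instead disjoint chains in $(n/2,n]$. Define
\[
R_i=\sum_{(\mu,k)}\Big(\beta\sum_{m<T}z_{j_m}\bar z_{j_{m+1}}+\beta T^{-1/4}e^{\mi(k,x)}z_\mu z_{j_1}+\text{c.c.}\Big),\qquad R=\sum_{i\ge i_0}R_i .
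\]
Since $j_{m+1}\le2j_m$ and $j_m\le n$, the first terms have norm $O(1/i)$. They do not depend on $x$, and act on disjoint indices for different $i$. The second terms have norm $O(n^{-1/8+(2p+1)\vartheta})$. So again $\|R\|_1\to0$ as $i_0\to\infty$.

For almost every $\xi$, Lemma \ref{Dio} provides $i\ge i_0$ as large as we wish and a pair $(\mu,k)$ with
\[
|(k,\xi)-\mu-\lambda_*|\le\beta/2 .
\]
The head $\mu$ and the chains attached to it form a closed subsystem. Diagonalize each chain by the discrete sine transform. This produces modes $Z_r$ with Hamiltonian $\nu_r|Z_r|^2+c_r(e^{\mi(k_r,x)}z_\mu Z_r+\text{c.c.})$. In each chain the pairs $(\nu_r,c_r)$ are
\[
\Big(\lambda_*+2\beta\cos\tfrac{\pi m}{T+1},\ \ \beta T^{-1/4}\sqrt{\tfrac2{T+1}}\sin\tfrac{\pi m}{T+1}\Big),\qquad 1\le m\le T .
\]
In particular $(\sum_rc_r^2)^{1/2}=\beta T^{-1/4}|Q|^{1/2}\le\beta/2$. In the variables $v_r=e^{-\mi(k_r,x)}\bar Z_r$ the subsystem is autonomous:
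\[
\mi\dot z_\mu=\mu z_\mu+\sum_rc_rv_r,\qquad \mi\dot v_r=e_rv_r-c_rz_\mu,\qquad e_r=(k_r,\xi)-\nu_r .
\]

This system conserves $|z_\mu|^2-\sum|v_r|^2$. So its flow preserves the closed ball $\{\sum|v_r|^2\le|z_\mu|^2\}$ in projective space. By Brouwer's theorem the flow has a stationary point in this ball; this is the finite-dimensional case of Pontryagin's theorem. We obtain an eigenvector with $z_\mu=1$ and $\sum|v_r|^2\le1$. Its eigenvalue $\zeta$ satisfies
\[
|\zeta-\mu|\le\beta/2,\qquad |\zeta-e_r|\ge c_r\quad\text{for all }r .
\]
If $\zeta$ were real, then $(k,\xi)-\zeta\in\lambda_*+[-\beta,\beta]$. The chain of $(\mu,k)$ would then contain a mode with $|\zeta-e_r|\le2\pi\beta/T$ and $c_r\ge c\beta T^{-3/4}$. This is impossible for large $T$. So $\zeta$ is not real. The matrix is real, so $\bar\zeta$ is an eigenvalue too, and one of the two gives an exponentially growing solution.

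This solution solves the variational equation along every orbit. The normal form of Theorem \ref{T2} allows only subexponential growth along its torus, so it cannot exist.\qed

\section{Application to an equation of BBM type}

Consider, for functions of zero mean in $\mathsf x\in\mathbb T$, the forced equation
\begin{equation}\label{bbm}
u_t+\m L\big(u+\e f(\xi t,\mathsf x,u)\big)=0,\qquad
\m Le^{\mi j\mathsf x}=\mi\operatorname{sgn}(j)\lambda_{|j|}e^{\mi j\mathsf x}.
\end{equation}
Here $f=\partial_uF$ is real analytic near $\mathbb T^N\times\mathbb T\times\{0\}$. The choice $\lambda_j=j/(1+j^2)$ gives the BBM equation. Put
\[
u=\pi^{-1/2}\sum_{j\ge1}\sqrt{\lambda_j}\,(w_j^1\cos j\mathsf x-w_j^2\sin j\mathsf x).
\]
Then \eqref{bbm} has the form \eqref{H} with $R=\e\int F(x,\mathsf x,u)\,d\mathsf x$. Take $\rho_j=\lambda_j$, and a nondecreasing weight $a_j\approx j\sqrt{\lambda_j}$, which exists in the two examples below. Then $\|w\|_h\approx\|u\|_{H^1}$ and $\|\nabla_wR\|_{h_\rho}\le C\e\|f\|_{H^1}$. Since $H^1$ is an algebra, all our assumptions hold. Because $\dot x=\xi$, the frequency of the torus is $\xi$.

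\begin{thm}
Let $\lambda_j=(\log(e+j))^{-\alpha}$ with $\alpha>N-1$. Then \eqref{bbm} has a small quasi-periodic solution in $H^1$ with frequency $\xi$, for all $\xi\in\m O_0$ outside a set whose measure tends to zero with $\e$. If $\lambda_j=\exp(-(\log j)^\beta)$ with $0<\beta\le1$, the same holds for every $N$, and the solution is reducible and has zero Lyapunov exponents.
\end{thm}

\section{Final remark}

Two questions remain open. First, our theorems decide every sequence $\rho$ except those for which $\rho_n$, respectively $g(n)$, is $o((\log n)^{-(N-1)})$ but is not $O((\log n)^{-\alpha})$ for any $\alpha>N-1$. Second, we do not know whether Assumption {\bf D} in Theorem \ref{T1} can be replaced by Assumption {\bf E}. Theorem \ref{T2} shows that it can when \eqref{c2} holds.

\section{Appendices}

\begin{lem}\label{A1}
If $B:h\to h_\rho$ is bounded and symmetric, then $W=\rho^{-1/2}B\rho^{-1/2}$ is bounded on $h$ and on $\ell^2$, with norms at most $C\|B\|_{h\to h_\rho}$.
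\end{lem}

\begin{proof}
Normalize $\|B\|_{h\to h_\rho}=1$. Split the indices into the consecutive blocks $\{j:2^{-r-1}<\rho_j\le2^{-r}\}$, $r\ge0$. The blocks of $B$ satisfy $\|B_{rr'}\|_{h\to h}\le2^{-r}$. For $r<r'$, monotonicity of $a_j$ and symmetry also give
\[
\|B_{rr'}\|_{h\to h}\le\|B_{rr'}\|_{\ell^2\to\ell^2}=\|B_{r'r}\|_{\ell^2\to\ell^2}\le\|B_{r'r}\|_{h\to h}\le2^{-r'} .
\]
Hence $\|W_{rr'}\|_{h\to h}\le2\cdot2^{-|r-r'|/2}$, and Schur's test bounds $W$ on $h$. Being symmetric, $W$ is bounded on the dual of $h$, and so on $\ell^2$ by interpolation.
\end{proof}

\begin{lem}\label{A2}
Let $\m O\subset\mathbb R^N$ be bounded, and suppose that $\omega-\xi$ has a small Lipschitz constant on $\m O$. Let $k\ne0$, and let $\varphi:\m O\to\mathbb R$ satisfy $\Lip\varphi\le c|k|$ with $c=c(N)$ small. Then
\[
\Meas\{\xi\in\m O:|(k,\omega(\xi))-\varphi(\xi)|\le r\}\le Cr/|k| .
\]
\end{lem}

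\begin{proof}
Along each line parallel to $k$, the difference quotients of $(k,\omega)-\varphi$ are at least $c|k|$. Apply Fubini's theorem.
\end{proof}

\end{document}
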